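\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\mathrm e}
\newcommand{\ee}[1]{\e\!\left(#1\right)}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\kk}{\mathbf k}
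\newcommand{\zero}{\mathbf 0}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\smat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\newcommand{\scol}[2]{\begin{psmallmatrix}#1\\#2\end{psmallmatrix}}
\DeclareFontFamily{U}{rcjhbltx}{}
\DeclareFontShape{U}{rcjhbltx}{m}{n}{<->rcjhbltx}{}
\DeclareSymbolFont{hebrewletters}{U}{rcjhbltx}{m}{n}
\DeclareMathSymbol{\shin}{\mathord}{hebrewletters}{152}

\title{The twisted convolution identity from two contour shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appleby, Flammia, and Kopp proved the twisted convolution identity for all admissible tuples by deducing it from the finite pentagon relation of Radchenko and Wheeler, which rests in turn on a continuous pentagon relation. We give a short proof that assumes neither relation. After a change of basis, the quotient of Shintani--Faddeev cocycles in the identity is interpolated by a bounded holomorphic function on a union of strips. Two shifts of a straight contour and Liouville's theorem then show that the required Fourier coefficient vanishes. The only facts we quote are the continuation, divisor, and limit at infinity of Faddeev's quantum dilogarithm. The proof covers every rank and every form, and it shows that $\lambda=1$ is always a valid shift. We also deduce the existence of ghost $r$-SICs directly.
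\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A SIC is a set of $d^2$ equiangular lines in $\C^d$, and Zauner~\cite{Zauner} conjectured that every dimension has one. Appleby, Flammia, and Kopp (AFK) proposed a construction of SICs, and of their rank-$r$ analogues, from real multiplication values of the Shintani--Faddeev modular cocycle~\cite{AFK25,Kopp}. Its first stage assembles these values into a non-Hermitian matrix called a ghost. The \emph{twisted convolution identity} (TCI) is the quadratic relation that makes this matrix a projection.

Radchenko and Wheeler (RW) discovered a finite pentagon relation among the same values and applied it to the TCI in rank one~\cite[Thms.~2 and~7]{RW}. AFK then obtained the TCI in all ranks from that relation~\cite[Thm.~1.2]{AFK26}. Here we prove the theorem of AFK starting from the definition of the cocycle.

Two observations make the proof short.
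\begin{itemize}
\item[(1)] The TCI is a separate equation for each $\pp\in\Z^2\setminus d\Z^2$, so we may choose a basis of $\Z^2$ in which $p_2=0$. The quotient of cocycle values in the equation then extends to a bounded function $f$ with no zeros or poles in the region we need. All contours can be taken to be vertical lines.
\item[(2)] The Fourier integral that arises in summing the values of $f$ satisfies, after a constant is added, the same first-order difference equation as $1/f$. This one equation and Liouville's theorem determine it. The outcome is that the finite Fourier transform of $f-1$ is proportional to $1/f-1$, so it vanishes wherever $f=1$.
\end{itemize}
Section~\ref{sec:values} constructs the interpolating function, and Section~\ref{sec:fourier} carries out the two contour shifts. Section~\ref{sec:tuples} records some matrix identities, and Section~\ref{sec:proofs} completes the proofs. We make no use of the Stark conjectures and do not discuss the passage from ghosts to SICs.

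\subsection{Main results}

We describe admissible tuples in the parametrization that \cite[\S4]{AFK26} uses to define $L$ and $\gamma$. Our $\varepsilon$ is the unit written $\varepsilon^j$ there.

\begin{definition}\label{def:tuple}
Let $\varepsilon>1$ be a totally positive real quadratic unit and let $m\ge1$ be an integer. Let $Q=Q_1x^2+Q_2xy+Q_3y^2$ be a primitive integral form for which $\kappa=(\varepsilon-\varepsilon^{-1})/\sqrt{\operatorname{disc}Q}$ is a positive integer. Put
\[
r_k=\frac{\varepsilon^k-\varepsilon^{-k}}{\varepsilon-\varepsilon^{-1}},\qquad r=r_m,\qquad d=r_m+r_{m+1}.
\]
Then $(d,r,Q)$ is an \emph{admissible tuple}, and its associated matrices are
\[
L=\frac{\varepsilon+\varepsilon^{-1}}{2}\,I+\kappa\begin{pmatrix}-Q_2/2&-Q_3\\ Q_1&Q_2/2\end{pmatrix},\qquad \gamma=L^{2m+1}.
\]
\end{definition}

The cocycle $\shin$ and the remaining notation are recalled in Section~\ref{sec:notation}.

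\begin{theorem}\label{thm:tci}
Let $(d,r,Q)$ be admissible and let $\tau$ be the attracting fixed point of $L$. Take $\lambda=1$ or $\lambda=-1-\tr L$. Then $2\lambda+\tr L$ is coprime to $d$. Moreover, for every $\pp\in\Z^2\setminus d\Z^2$ and every transversal $\mathcal I$ of $\Z^2/d\Z^2$ that contains $\zero$ and $\pp$,
\begin{equation}\label{eq:tci}
\sum_{\qq\in\mathcal I}\zeta_d^{\,r\langle\pp,(\lambda I+L)\qq\rangle}\,
\shin^{\qq/d}_{\gamma}(\tau)\,\shin^{(\qq-\pp)/d}_{\gamma^{-1}}(\tau)=0.
\end{equation}
\end{theorem}

This contains \cite[Thm.~1.2]{AFK26}, which asserts that some such $\lambda$ exists. The shift produced by the proof given there is congruent to $-1-\tr L$ modulo $d$.

For the second theorem, index the standard basis of $\C^d$ by $\Z/d\Z$ and define
\[
\mathsf X|k\rangle=|k+1\rangle,\qquad \mathsf Z|k\rangle=\zeta_d^k|k\rangle,\qquad U_P|k\rangle=|{-k}\rangle,\qquad
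D_\pp=\xi^{p_1p_2}\mathsf X^{p_1}\mathsf Z^{p_2},\qquad \xi=\e^{(d+1)\pi i/d}.
\]

\begin{theorem}\label{thm:ghost}
Suppose that the positive integers $d,r$ satisfy $2r<d-1$ and $r(d-r)\mid d^2-1$. Then there is a $d\times d$ matrix $\tilde\Pi$ such that the matrices $\tilde\Pi_\pp=D_\pp\tilde\Pi D_\pp^{-1}$, for $\pp\in\Z^2/d\Z^2$, have these properties:
\begin{itemize}
\item[(1)] each $\tilde\Pi_\pp$ is an idempotent of rank $r$;
\item[(2)] $\tr(\tilde\Pi_\pp\tilde\Pi_\qq)=r(dr-1)/(d^2-1)$ whenever $\pp\ne\qq$;
\item[(3)] $\tilde\Pi^\dagger=U_P\tilde\Pi U_P^\dagger$, and hence $\tilde\Pi_\pp^\dagger=U_P\tilde\Pi_{-\pp}U_P^\dagger$.
\end{itemize}
\end{theorem}

Such a family is a \emph{ghost $r$-SIC}. Theorem~\ref{thm:ghost} is \cite[Thm.~1.3]{AFK26} with two misprints corrected to agree with \cite{AFK25}, namely a factor $r$ in the projection equation and the sign of $\pp$ in the parity condition.

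\subsection{Remarks on earlier proofs}

The only earlier proof for all ranks that we know of has four stages. The first is the continuous pentagon relation for an arbitrary $\gamma$ \cite{Dimofte,AKcomplex}, which RW derive from the $q$-binomial theorem, following Garoufalidis, Kashaev, and Zagier \cite[\S2.2]{RW}. It involves the multiplier of the Dedekind eta function, and in general its contours must be deformed around poles. The second stage is the finite pentagon relation. The third is a version of that relation for dual pairs of subgroups, from which a term must be cancelled using the exact value of the dilogarithm at zero \cite[\S\S3,~5]{AFK26}. The fourth is a dictionary between two normalizations \cite[\S2]{AFK26}.

Proposition~\ref{prop:fourier} takes the place of the first two stages. Up to normalization and a change of basis it is RW's finite pentagon relation. What is new is its proof by observations (1) and (2), which needs no $q$-series summation, eta multiplier, or deformed contour. We state it directly for $\shin$, in a form that leaves no term to cancel, so the last two stages reduce to one average over characters.

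Several ideas are borrowed. The first contour shift in Section~\ref{sec:fourier} is the device used by RW, and in related forms by Huang~\cite{Huang} and by Gannon, Schopieray, and Yadav~\cite{GSY}. It descends from Kronecker's evaluation of Gauss sums; see also \cite{GK,GRW}. Evaluating dilogarithm integrals from a pair of difference equations is a standard method \cite{PT}, \cite[\S2.1]{RW}, and the group $\mathbb R\times\Z/c\Z$ appears in \cite{AKcomplex,Dimofte}. Lemma~\ref{lem:invariance} is due to Kopp \cite[Prop.~4.35, Thm.~4.37]{Kopp}, and we include a proof. The idea of combining invariance under $L$ with orthogonality of characters comes from \cite{RW,AFK26}.

\subsection{Notational conventions}\label{sec:notation}

Bold letters are column vectors, and $\langle\pp,\qq\rangle=p_2q_1-p_1q_2$. This form is invariant under $\SL_2(\Z)$. We put $\ee{z}=\e^{2\pi iz}$ and $\zeta_d=\ee{1/d}$. For $M=\smat abch\in\SL_2(\Z)$ we write $j_M(\omega)=c\omega+h$ and $M\omega=(a\omega+b)/j_M(\omega)$. For $\omega$ in the upper half plane $\HH$, set
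\[
\varpi(u,\omega)=\prod_{k\ge0}\bigl(1-\ee{u+k\omega}\bigr),\qquad
\sigma_M(u,\omega)=\frac{\varpi(u/j_M(\omega),M\omega)}{\varpi(u,\omega)}.
\]
For $\rr\in\mathbb Q^2\setminus\Z^2$ with $M\rr\equiv\rr\pmod{\Z^2}$, and for $\rr=\zero$, the Shintani--Faddeev modular cocycle \cite{AFK25,Kopp} is the meromorphic continuation of
\[
\shin^\rr_M(\omega)=\frac{\varpi(r_2M\omega-r_1,M\omega)}{\varpi(r_2\omega-r_1,\omega)},\qquad
\shin^\zero_M(\omega)=\sigma_M(0,\omega).
\]
Here and in Section~\ref{sec:values}, $r_1$ and $r_2$ denote the coordinates of $\rr$.

\section{Interpolating the real multiplication values of the cocycle}\label{sec:values}

Let $S=\smat0{-1}10$. After an affine change of variable, $1/\sigma_S$ is Faddeev's quantum dilogarithm. The case $M=S$ of the next lemma is classical (see \cite[App.~A]{AK}, the appendix of \cite{FKV}, or \cite[\S2.1]{RW}), and it is the only result about special functions that we assume.

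\begin{lemma}\label{lem:classical}
Let $M\in\SL_2(\Z)$, and let $\tau$ be real with $j_M(\tau)>0$. Then $\sigma_M$ continues meromorphically to all $(u,\omega)$ with $j_M(\omega)\notin(-\infty,0]$. Its divisor is a locally finite sum of lines $u=k\omega+l$ with $k,l\in\Z$, so it can be read off from the product formula over $\HH$. Also $\sigma_M(u,\tau)\to1$ as $\im u\to+\infty$, uniformly for bounded $\re u$.
\end{lemma}

\begin{proof}
Write $M=\smat abch$. If $c=0$, then $\sigma_M=1$. If $c>0$, sort the factors of both infinite products by their index modulo $c$. Modulo $\Z$ we have $cM\omega\equiv-1/j_M(\omega)$ and $(k\omega+l)/j_M(\omega)\equiv(hk-cl)M\omega$. This gives the known factorization (cf.\ \cite[\S2.2]{RW})
\[
\sigma_M(u,\omega)=\prod_{k=0}^{c-1}\sigma_S\bigl(u+k\omega+\lfloor hk/c\rfloor,\ c\omega+h\bigr),
\]
which reduces the claims to $M=S$. If $c<0$, use $\sigma_M(u,\omega)=1/\sigma_{M^{-1}}(u/j_M(\omega),M\omega)$.
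\end{proof}

Until the end of Section~\ref{sec:fourier}, $\gamma=\smat abch$ is any element of $\SL_2(\Z)$ with $N=\tr\gamma-2>0$. Thus $c\ne0$, and either sign is allowed. The attracting fixed point $\tau$ of $\gamma$ is irrational, and $E=j_\gamma(\tau)>1$ satisfies $(E-1)^2=NE$. Put $\cR=(\gamma-I)^{-1}\Z^2$ and $G=\cR/\Z^2$, a group of order $N$.

\begin{lemma}\label{lem:invariance}
There is a function $w=w_\gamma\colon G\to\C^\times$ such that $w(\rr)=\shin^\rr_\gamma(\tau)=1/\shin^\rr_{\gamma^{-1}}(\tau)$ for $\rr\in\cR\setminus\Z^2$ and for $\rr=\zero$. If $M\in\SL_2(\Z)$ and $j_M(\tau)>0$, then $w_{M\gamma M^{-1}}(M\rr)=w_\gamma(\rr)$.
\end{lemma}

\begin{proof}
Let $\rr\in\cR\setminus\Z^2$ and $\bs\equiv M\rr\pmod{\Z^2}$, and put $A(\omega)=\varpi(s_2M\omega-s_1,M\omega)/\varpi(r_2\omega-r_1,\omega)$. This equals $\sigma_M(r_2\omega-r_1,\omega)$ times finitely many factors $(1-\ee{(s_2+k)M\omega-s_1})^{\pm1}$ with $k\in\Z$. For $\rr=\bs=\zero$, put $A(\omega)=\sigma_M(0,\omega)$, and note that the line $u=0$ is not in the divisor of $\sigma_M$. In both cases $A$ is holomorphic and nonzero at $\tau$, because $\tau$ is irrational. The definitions give
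\[
\shin^{\bs}_{M\gamma M^{-1}}(M\omega)=\frac{A(\gamma\omega)}{A(\omega)}\,\shin^\rr_\gamma(\omega),
\qquad \shin^\rr_{\gamma^{-1}}(\gamma\omega)\,\shin^\rr_\gamma(\omega)=1.
\]
For $M=\gamma$ and $\bs=\rr$ we have $A=\shin^\rr_\gamma$, so $\shin^\rr_\gamma(\tau)\in\C^\times$. Now set $\omega=\tau$ in the displayed equations. The case $M=I$ shows that $w$ is well defined on $G$, and the general case gives the last assertion.
\end{proof}

We extend $w$ to a meromorphic function on the group $\cG=\C\times\Z/c\Z$. Write its points as $x=(z,n)$, or as $(z_x,n_x)$ when necessary. Define
\begin{gather*}
B(x,y)=\ee{\frac{z_xz_y/E-hn_xn_y}{c}},\qquad \alpha=(E,1),\qquad \beta=(-1,-a),\qquad \ell=\alpha+\beta,\\
X(x)=B(x,\alpha)=\ee{\frac{z-hn}{c}},\qquad Y(x)=B(x,-\beta)=\ee{\frac{z/E-n}{c}}.
\end{gather*}
Without an argument, $X$ and $Y$ mean $X(x)$ and $Y(x)$. They map $\cG$ onto $\C^\times$, with $\ker X=\Z\beta$ and $\ker Y=\Z\alpha$. We have
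\begin{equation}\label{eq:size}
|X|=|Y|^E,\qquad |B(x,y)|=|Y(x)|^{\re z_y}\,|Y(y)|^{\re z_x}.
\end{equation}
The two ends of a vertical strip are $Y\to0$ and $Y\to\infty$. Limits and bounds at these ends are always uniform for bounded $\re z$.

A meromorphic function on $\cG$ with periods $\alpha$ and $\beta$ is constant. Indeed, on each component it has the incommensurable real periods $cE$ and $c$, and $\alpha$ permutes the components cyclically.

For $\omega\in\HH$ and $j=j_\gamma(\omega)$, consider
\begin{equation}\label{eq:Sigma}
\Sigma(z,n;\omega)=\frac{\varpi\bigl((z/j-n)/c,\ \gamma\omega\bigr)}{\varpi\bigl((z-hn)/c,\ \omega\bigr)}.
\end{equation}

\begin{lemma}\label{lem:sigma}
The function $\Sigma$ continues meromorphically to $\omega=\tau$, and $\sigma(x)=\Sigma(x;\tau)$ has the following properties.
\begin{itemize}
\item[(a)] $\sigma(x+\alpha)=(1-X)\sigma(x)$ and $\sigma(x+\beta)=\sigma(x)/(1-Y)$. Also $\sigma(x)\to1$ as $Y\to0$.
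\item[(b)] $\Sigma$ is holomorphic and nonzero at $(x;\tau)$ for every $x$ in $\cS=\{x\in\cG:-1<\re z<E\}$.
\item[(c)] $\theta(x)=\sigma(x)\sigma(\ell-x)$ has no zeros or poles, and $\theta(x+y)\theta(0)=B(x,y)\theta(x)\theta(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the first arguments of $\varpi$ in \eqref{eq:Sigma} modulo $\Z$. Translation by $(j,1)$ fixes the upper one and adds $\omega$ to the lower one. Translation by $\beta$ adds $\gamma\omega$ to the upper one and fixes the lower one. Since $\varpi(u,\omega)=(1-\ee u)\varpi(u+\omega,\omega)$, we get two difference equations, which become those of (a) at $\omega=\tau$. The first expresses every component of $\Sigma$ through $\Sigma(z,0;\omega)=\sigma_\gamma(z/c,\omega)$. Lemma~\ref{lem:classical} therefore gives the continuation and the limit, and allows us to read off the divisor over $\HH$.

The zeros of the numerator of \eqref{eq:Sigma} are the points $k(j,1)+l\beta$ with $k,l\in\Z$ and $l\le0$. Those of the denominator are the points with $k\le0$, and all these zeros are simple. After cancellation there remain zeros with $k\ge1$, $l\le0$ and poles with $k\le0$, $l\ge1$. At $\omega=\tau$ these have $z=kE-l\ge E$ and $z\le-1$, respectively. This proves (b).

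By (a), $\theta(x+\alpha)=-X\theta(x)$ and $\theta(x+\beta)=-Y^{-1}\theta(x)$. As $\theta$ has no zeros or poles on $\cS=\ell-\cS$, it has none anywhere. The function $x\mapsto\theta(x+y)/(B(x,y)\theta(x))$ has periods $\alpha$ and $\beta$, so it equals its value at $x=0$.
\end{proof}

The values of $w$ sit on the subgroup $\Gamma=\{x\in\cG:X(x)=Y(x)\}$.

\begin{lemma}\label{lem:points}
The map $\rr\mapsto[\rr]=\bigl((E-1)r_2,\ cr_1+(1-a)r_2\bigr)$ is a homomorphism from $\cR$ onto $\Gamma$. It has kernel $\Z\scol10$ and sends $\scol01$ to $\ell$. If $0\le r_2\le1$ and $[\rr]\ne\ell$, then $\sigma([\rr])=w(\rr)$. For all $\rr,\bs\in\cR$,
\begin{equation}\label{eq:pairing}
B([\rr],[\bs])=\ee{\langle\bs-\gamma\bs,\rr\rangle},
\end{equation}
and this depends only on the classes of $\rr$ and $\bs$ in $G$.
\end{lemma}

\begin{proof}
For $\rr\in\C^2$ put $\kk=\rr-\gamma^{-1}\rr$, so that $k_1=(1-h)r_1+br_2$ and $k_2=cr_1+(1-a)r_2$. For $(z,n)=((j-1)r_2,k_2)$ we compute
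\begin{equation}\label{eq:args}
\frac{z/j-n}{c}=r_2\,\gamma\omega-r_1,\qquad \frac{z-hn}{c}=r_2\omega-r_1+k_1.
\end{equation}
At $\omega=\tau$, every point of $\cG$ has this form for some $\rr\in\C^2$ with $k_2\in\Z$, and there $X/Y=\ee{k_1}$. The point therefore lies in $\Gamma$ exactly when $\kk\in\Z^2$, that is, when $\rr\in\cR$. The kernel and the image of $\scol01$ are immediate.

For $\rr\in\cR\setminus\Z^2$, \eqref{eq:args} gives $\Sigma((j-1)r_2,k_2;\omega)=\shin^\rr_\gamma(\omega)$. If $0\le r_2\le1$, then $[\rr]\in\cS$, and letting $\omega\to\tau$ gives $\sigma([\rr])=w(\rr)$. Also $\sigma(0)=w(\zero)$ by definition.

Finally, $Nr_2=ck_1+(h-1)k_2$, so the exponent in $B([\rr],[\bs])$ is
\[
\frac{Nr_2s_2-hk_2(cs_1+(1-a)s_2)}{c}=k_1s_2-k_2(\gamma^{-1}\bs)_1\equiv\langle\bs,\kk\rangle=\langle\bs-\gamma\bs,\rr\rangle\pmod\Z.
\]
The last two expressions show that only the classes of $\bs$ and $\rr$ matter.
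\end{proof}

\section{A finite Fourier identity for bounded quotients}\label{sec:fourier}

We now make the two contour shifts. The hypothesis $z_v=0$ below is what the choice of basis will provide in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:fourier}
Let $v\in\Gamma$ be nonzero with $z_v=0$, and put $f(x)=\sigma(x)/\sigma(x+v)$. For every $y\in\Gamma$ with $0<z_y\le E-1$,
\begin{equation}\label{eq:fourier}
\sum_{\substack{x\in\Gamma\\ 0\le z_x<E-1}}\bigl(f(x)-1\bigr)B(x,-y)=(E-1)f(0)\left(\frac1{f(y)}-1\right).
\end{equation}
\end{proposition}

\begin{proof}
Put $V=X(v)=Y(v)$. Then $|V|=1$, and $V\ne1$ because $v\notin\Z\alpha$. Since $\cS+v=\cS$, Lemma~\ref{lem:sigma} shows that $f$ is holomorphic and nonzero on $\cS$ and tends to $1$ as $Y\to0$. It is bounded as $Y\to\infty$, because
\[
\frac{f(x)}{f(\ell-v-x)}=\frac{\theta(x)}{\theta(x+v)}=\frac{\theta(0)}{\theta(v)B(x,v)}
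\]
has constant modulus by \eqref{eq:size}. Lemma~\ref{lem:sigma}(a) gives
\begin{equation}\label{eq:shifts}
f(x+\alpha)=\frac{1-X}{1-VX}\,f(x),\qquad f(x+\ell)-f(x)=(1-V)\Bigl(\frac YX-1\Bigr)\psi(x),
\end{equation}
where
\[
\psi(x)=\frac{Xf(x)}{(1-VX)(1-Y)}.
\]
Let $C\subset\cG$ be the union of the $|c|$ lines $\re z=-\frac12$, oriented upward, and define
\[
J(y)=\int_C\psi(x)B(x,-y)\,dz_x.
\]
The function $\psi$ has no poles on $C$. It is $O(|Y|^E)$ as $Y\to0$ and $O(|Y|^{-1})$ as $Y\to\infty$. By \eqref{eq:size}, $J$ is therefore holomorphic on $\cS$, and
\begin{equation}\label{eq:Jbound}
J(y)=O\bigl(|Y(y)|^{1/2}\bigr)\qquad\text{uniformly for }-\tfrac12\le\re z_y\le E-\tfrac12.
\end{equation}

\emph{Step 1: the shift by $\ell$.} Let $y$ be as in the statement, and put
\[
g(x)=\frac{(f(x)-1)B(x,-y)}{Y/X-1}.
\]
Both $Y/X$ and $B(x,-y)$ have period $\ell$, because $\ell$ and $y$ lie in $\Gamma$. Hence
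\[
g(x+\ell)-g(x)=(1-V)\psi(x)B(x,-y).
\]
The function $g$ is $o(|Y|^{E-1-z_y})$ as $Y\to0$ and $O(|Y|^{-z_y})$ as $Y\to\infty$, so it tends to $0$ at both ends. Its only possible poles between $C$ and $C+\ell$ are points of $\Gamma$. The $z$-coordinates of points of $\Gamma$ are multiples of $(E-1)/N=E/(E-1)>1$, so the points concerned are exactly those with $0\le z<E-1$. At each of them, $Y/X-1$ has derivative $2\pi i(1-E)/(cE)$. The residue theorem on tall rectangles gives
\begin{equation}\label{eq:step1}
(1-V)J(y)=\frac{cE}{1-E}\sum_{\substack{x\in\Gamma\\ 0\le z_x<E-1}}\bigl(f(x)-1\bigr)B(x,-y).
\end{equation}

\emph{Step 2: the shift by $\alpha$.} Now let $y\in\cG$ satisfy $-1<\re z_y<0$, and put instead
\[
g(x)=\frac{f(x)B(x,-y)}{1-Y}.
\]
This also tends to $0$ at both ends. Its only pole between $C$ and $C+\alpha$ is $x=0$, where the residue is $-cEf(0)/(2\pi i)$. By \eqref{eq:shifts},
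\[
g(x)=(X^{-1}-V)\psi(x)B(x,-y),\qquad g(x+\alpha)=\frac{X^{-1}-1}{X(y)}\,\psi(x)B(x,-y).
\]
Since $X^{-1}B(x,-y)=B(x,-y-\alpha)$, the residue theorem gives
\[
\frac{J(y+\alpha)-J(y)}{X(y)}-J(y+\alpha)+VJ(y)=-cEf(0).
\]
With $R=cEf(0)/(V-1)$, this reads
\[
\bigl(1-X(y)\bigr)\bigl(J(y+\alpha)+R\bigr)=\bigl(1-VX(y)\bigr)\bigl(J(y)+R\bigr).
\]
Comparing with \eqref{eq:shifts}, we see that $(J+R)f$ takes the same value at $y$ and at $y+\alpha$.

\emph{Step 3: Liouville's theorem.} The map $Y\colon\cS\to\C^\times$ is a surjective local biholomorphism, and the pairs $y,y+\alpha$ of Step~2 are the only points it identifies. Thus $(J+R)f$ is a holomorphic function of $Y\in\C^\times$. By \eqref{eq:Jbound} and the behavior of $f$ at the two ends, this function tends to $R$ at $0$ and is $O(|Y|^{1/2})$ at $\infty$. It is therefore the constant $R$. Substituting $J=R(1/f-1)$ into \eqref{eq:step1} proves \eqref{eq:fourier}.
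\end{proof}

\section{Matrix identities for admissible tuples}\label{sec:tuples}

From here on, $L$ and $\gamma=L^{2m+1}$ come from an admissible tuple, and we write $\nu=\tr L+2$. The first lemma contains all the arithmetic needed for Theorem~\ref{thm:tci}.

\begin{lemma}\label{lem:L}
The matrix $L$ lies in $\SL_2(\Z)$ and has eigenvalues $\varepsilon^{\pm1}$. Moreover,
\begin{gather}
L^{m+1}=dL-r(I+L),\qquad L^{-m}=dI-r(I+L),\label{eq:powers}\\
I-\gamma=dL^m(I-L),\qquad \nu r(d-r)=d^2-1.\label{eq:factor}
\end{gather}
In particular, $\gamma\equiv I\pmod d$ and $\nu$ is coprime to $d$.
\end{lemma}

\begin{proof}
The trace of $L$ is the integer $\varepsilon+\varepsilon^{-1}$, and $(\tr L)^2-4=\kappa^2(Q_2^2-4Q_1Q_3)$. This gives $\det L=1$ and $\tr L\equiv\kappa Q_2\pmod2$, so $L$ is integral. The identity $L^k=r_kL-r_{k-1}I$ holds for all $k\in\Z$, as one checks on the two eigenvalues. Taking $k=m+1$ and $k=-m$ gives \eqref{eq:powers}. Subtracting these two equations gives the first part of \eqref{eq:factor}. The second part is the determinant of the equation for $L^{-m}$, since $\tr(I+L)=\det(I+L)=\nu$.
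\end{proof}

The next lemma is part of \cite[Thm.~1.25]{AFK25}. It is used only for Theorem~\ref{thm:ghost}.

\begin{lemma}\label{lem:descent}
Every pair $(d,r)$ as in Theorem~\ref{thm:ghost} belongs to an admissible tuple.
\end{lemma}

\begin{proof}
The integer $\nu=(d^2-1)/(r(d-r))$ exceeds $4$, because $d-2r>1$. Let $Q=x^2-(\nu-2)xy+y^2$, and define $\varepsilon>1$ by $\varepsilon+\varepsilon^{-1}=\nu-2$. Then $\kappa=1$ and $Q(r,d-r)=1$. If $Q(x,y)=1$ with integers $0<x<y$, then $x'=(\nu-2)x-y=(x^2-1)/y$ satisfies $0\le x'<x$ and $Q(x',x)=1$. This descent ends at $(0,1)$. Reversing it gives the recurrence for $r_k$, so $(r,d-r)=(r_m,r_{m+1})$ for some $m\ge1$.
\end{proof}

\section{Proofs of the convolution identity and the existence of ghosts}\label{sec:proofs}

We now prove the two theorems. Note that $j_L(\tau)=\varepsilon$ and $E=\varepsilon^{2m+1}$. Lemma~\ref{lem:invariance} with $M=L$ gives $w(L\rr)=w(\rr)$, and Lemma~\ref{lem:L} gives $d^{-1}\Z^2\subset\cR$.

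\begin{proof}[Proof of Theorem~\ref{thm:tci}]
For both shifts, $2\lambda+\tr L=\pm\nu$ is coprime to $d$. Since $\mathcal I$ contains $\zero$ and $\pp$, the only integral characteristic occurring in \eqref{eq:tci} is $\zero$. The product of cocycles there is therefore $w(\qq/d)/w((\qq-\pp)/d)$. For $\lambda=1$, \eqref{eq:powers} shows that we must prove
\begin{equation}\label{eq:goal}
\sum_{\qq\in\Z^2/d\Z^2}\zeta_d^{-\langle L^m\pp,\qq\rangle}\,\frac{w(\qq/d)}{w((\qq-\pp)/d)}=0.
\end{equation}

Choose $M\in\SL_2(\Z)$ with $(M\pp)_2=0$, and replace $M$ by $-M$ if necessary so that $j_M(\tau)>0$. By Lemma~\ref{lem:invariance}, replacing $(L,\pp,\qq)$ by $(MLM^{-1},M\pp,M\qq)$ changes no term of \eqref{eq:goal}. It also preserves the identities of Lemma~\ref{lem:L}. So we may assume that $p_2=0$, and then Proposition~\ref{prop:fourier} applies to $v=[-\pp/d]$.

For $\kk\in\Z^2$, define $\bs\in\mathbb Q^2$ by
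\begin{equation}\label{eq:s}
\bs-L\bs=\pp/d+\kk.
\end{equation}
By \eqref{eq:factor}, $\bs-\gamma\bs=L^m(\pp+d\kk)$, so $\bs\in\cR$. Neither $\bs$ nor $L\bs$ is integral, since $\pp/d$ is not. Let $y$ be the point of $[\bs]+\Z\ell$ with $0<z_y\le E-1$. Lemma~\ref{lem:points} gives
\[
f(y)=\frac{w(\bs)}{w(\bs-\pp/d)}=\frac{w(\bs)}{w(L\bs)}=1.
\]
Thus the right side of \eqref{eq:fourier} vanishes. The left side runs over the points $[\rr]$ with $\rr\in\cR\cap[0,1)^2$, so Lemma~\ref{lem:points} turns \eqref{eq:fourier} into
\[
\sum_{\rr\in G}\left(\frac{w(\rr)}{w(\rr-\pp/d)}-1\right)\ee{-\langle L^m(\pp+d\kk),\rr\rangle}=0.
\]
Average this over $\kk\in\Z^2/N\Z^2$. The mean of $\ee{-\langle L^m\kk,d\rr\rangle}$ is $1$ if $d\rr\in\Z^2$ and $0$ otherwise, so exactly the terms $\rr=\qq/d$ survive. The summand $-1$ then contributes nothing, because $L^m\pp\not\equiv\zero\pmod d$. This proves \eqref{eq:goal}.

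For the other shift, use $L^{-1}$ in place of $L$ in \eqref{eq:s}. Then $\bs-\gamma\bs=-L^{m+1}(\pp+d\kk)$, and the same argument proves \eqref{eq:goal} with the exponent $\langle L^{m+1}\pp,\qq\rangle\equiv\langle\pp,L^m\qq\rangle\pmod d$. Finally, \eqref{eq:powers} gives $L^m\equiv-r(I+L^{-1})=r\bigl((-1-\tr L)I+L\bigr)\pmod d$.
\end{proof}

AFK deduce Theorem~\ref{thm:ghost} from the TCI by means of \cite[Thm.~1.45]{AFK25}. The lemmas above also allow a direct verification of their construction.

\begin{proof}[Proof of Theorem~\ref{thm:ghost}]
Choose an admissible tuple by Lemma~\ref{lem:descent}. For $\pp,\qq\in\Z^2$ put
\[
F_\qq=\frac{w(\qq/d)}{E^{1/2}w(\zero)},\qquad \phi(\pp,\qq)=\langle L^m\pp,\qq\rangle.
\]
We first show that
\begin{equation}\label{eq:reflection}
\overline{F_\qq}\,F_{-\qq}=1,\qquad F_\qq F_{-\qq}=\zeta_d^{\phi(\qq,\qq)}\qquad\text{for }\qq\notin d\Z^2.
\end{equation}
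Letting $x\to0$ in $\sigma(x+\ell)=\sigma(x)(1-X)/(1-Y)$ gives $\sigma(\ell)=Ew(\zero)$. By Lemma~\ref{lem:sigma}(a), the meromorphic function $\overline{\sigma(\bar z,n)}\,\sigma(\ell-x)$ of $x=(z,n)$ has periods $\alpha$ and $\beta$. It therefore equals $E|w(\zero)|^2$, and evaluating at $x=[\qq/d]$ with $0\le q_2<d$ gives the first equation.

For the second, put $\chi(\qq)=\zeta_d^{-\phi(\qq,\qq)}\theta([\qq/d])/\theta(0)$. By \eqref{eq:pairing} and \eqref{eq:factor},
\[
B([\qq/d],[\pp/d])=\zeta_d^{\langle(L^m-L^{m+1})\pp,\qq\rangle}=\zeta_d^{\phi(\pp,\qq)+\phi(\qq,\pp)}.
\]
Together with Lemma~\ref{lem:sigma}(c) and $\theta(\ell)=\theta(0)$, this shows that $\chi$ is a character of $\Z^2/d\Z^2$. For $\qq\notin d\Z^2$ it equals $\zeta_d^{-\phi(\qq,\qq)}F_\qq F_{-\qq}$, so it is even and invariant under $L$. Evenness gives $\chi^2=1$. Invariance gives $\chi^{2m+1}=1$, because $I+L+\dots+L^{2m}=dL^m$. Hence $\chi=1$, which proves \eqref{eq:reflection}.

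Let $\mu=\tr L^m$, so that $\phi(\pp,\qq)-\phi(\qq,\pp)=\mu\langle\pp,\qq\rangle$. Taking determinants in $\mu I\equiv L^m(I+L)\pmod d$ shows that $\mu$ is coprime to $d$. Define unitary matrices $T_\qq=\xi^{-\phi(\qq,\qq)}D_{(q_1,\mu q_2)}$. The relations $D_\pp D_\qq=\xi^{\langle\pp,\qq\rangle}D_{\pp+\qq}$, $\xi^2=\zeta_d$, and $\xi^{d^2}=1$ give
\[
T_\pp T_\qq=\zeta_d^{\phi(\pp,\qq)}T_{\pp+\qq},\qquad T_{d\qq}=I.
\]
So we may take all indices modulo $d$. Also $U_PT_\qq U_P^\dagger=T_{-\qq}$, and $\tr T_\qq=0$ for $\qq\ne\zero$.

Put $W=\sum_{\qq\ne\zero}F_\qq T_\qq$. By \eqref{eq:reflection}, $(F_\qq T_\qq)^{-1}=F_{-\qq}T_{-\qq}$ and $(F_\qq T_\qq)^\dagger=F_\qq T_{-\qq}$ for $\qq\ne\zero$. Since $T_\qq T_{\qq-\pp}^{-1}=\zeta_d^{-\phi(\pp,\qq)}T_{-\pp}^{-1}$, equation \eqref{eq:goal} yields
\[
(W+E^{-1/2}I)(W+E^{1/2}I)=\sum_{\pp,\qq}F_\qq T_\qq\,(F_{\qq-\pp}T_{\qq-\pp})^{-1}=d^2I.
\]
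Adding the two equations \eqref{eq:powers} at the eigenvalue $\varepsilon$ gives $E^{1/2}+E^{-1/2}=(d-2r)\sqrt\nu$. With \eqref{eq:factor}, the last display becomes $(W-r\sqrt\nu\,I)(W+(d-r)\sqrt\nu\,I)=0$. Hence
\[
\tilde\Pi=\frac rd\,I-\frac{W}{d\sqrt\nu}
\]
is an idempotent of trace $r$, which proves (1). Property (3) follows from $W^\dagger=U_PWU_P^\dagger$. For $\pp\ne\zero$, conjugation by $D_\pp$ multiplies $T_\qq$ by a nontrivial character of $\qq$. Thus $\tr(WD_\pp WD_\pp^{-1})=-d$, and
\[
\tr(\tilde\Pi\,\tilde\Pi_\pp)=\frac{r^2}{d}-\frac1{d\nu}=\frac{r(dr-1)}{d^2-1}.
\]
Property (2) follows by conjugation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~E. Andersen and R.~Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. \textbf{330} (2014), 887--934.

\bibitem{AKcomplex} J.~E. Andersen and R.~Kashaev, \emph{Complex quantum Chern--Simons}, arXiv:1409.1208.

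\bibitem{AFK25} M.~Appleby, S.~T. Flammia, and G.~S. Kopp, \emph{A constructive approach to Zauner's conjecture via the Stark conjectures}, arXiv:2501.03970.

\bibitem{AFK26} M.~Appleby, S.~T. Flammia, and G.~S. Kopp, \emph{The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms}, arXiv:2609.39192.

\bibitem{Dimofte} T.~Dimofte, \emph{Complex Chern--Simons theory at level $k$ via the 3d--3d correspondence}, Comm. Math. Phys. \textbf{339} (2015), 619--662.

\bibitem{FKV} L.~D. Faddeev, R.~M. Kashaev, and A.~Yu. Volkov, \emph{Strongly coupled quantum discrete Liouville theory. I: Algebraic approach and duality}, Comm. Math. Phys. \textbf{219} (2001), 199--219.

\bibitem{GSY} T.~Gannon, A.~Schopieray, and H.~Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem{GK} S.~Garoufalidis and R.~Kashaev, \emph{Evaluation of state integrals at rational points}, Commun. Number Theory Phys. \textbf{9} (2015), 549--582.

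\bibitem{GRW} S.~Garoufalidis, D.~Radchenko, and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms II: traces of quantum modular cocycles}, arXiv:2611.12257.

\bibitem{Huang} T.-C. Huang, \emph{Cyclic Haagerup--Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem{Kopp} G.~S. Kopp, \emph{The Shintani--Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios}, arXiv:2411.06763.

\bibitem{PT} B.~Ponsot and J.~Teschner, \emph{Clebsch--Gordan and Racah--Wigner coefficients for a continuous series of representations of $U_q(\mathfrak{sl}(2,\mathbb R))$}, Comm. Math. Phys. \textbf{224} (2001), 613--655.

\bibitem{RW} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem{Zauner} G.~Zauner, \emph{Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie}, Ph.D. thesis, Universit\"at Wien, 1999.

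\end{thebibliography}

\end{document}
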